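# Convex cocompactness for Coxeter groups: arbitrary representations and quasiconvex subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danciger, Guéritaud, Kassel, Lee and Marquis determined which Coxeter groups are convex cocompact in real projective space as reflection groups, and for which Cartan matrices. We strengthen both results. First, their list of groups does not grow when arbitrary representations are allowed. Second, for every reflection representation of every Coxeter group, we determine which quasiconvex subgroups are naively convex cocompact and which are convex cocompact. The resulting criterion for the Anosov property extends a theorem of Douba, Fléchelles, Weisman and Zhu and settles a question they raised.

## 1. Results

Throughout, $(W,S)$ is a Coxeter system with $S$ finite and $W$ infinite, and $V$ is a finite-dimensional real vector space. For $I\subset S$, let $W_I=\langle I\rangle$, and let $I^\perp$ be the set of generators outside $I$ that commute with $I$. We call $I$ *spherical* if $W_I$ is finite. *Affine* always means irreducible affine, and includes type $\widetilde A_1$.

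Following [DGK], an infinite discrete group $G<\mathrm{PGL}(V)$ is *naively convex cocompact* if it preserves a properly convex open set $\Omega\subset\mathbb P(V)$ and acts cocompactly on a nonempty invariant closed convex subset $\mathcal C$ of $\Omega$. It is *convex cocompact* if these sets can be chosen so that $\overline{\mathcal C}$ contains all accumulation points of all $G$-orbits in $\Omega$.

A *reflection representation* is a representation $\rho:W\to \mathrm{GL}(V)$ as a reflection group in Vinberg's sense [DGKLM, Def. 1.2]. Thus $\rho(s)x=x-\alpha_s(x)v_s$ with $\alpha_s(v_s)=2$, and the open chamber $\{x:\alpha_s(x)<0\ \forall s\}$ is nonempty and disjoint from its other translates. The Cartan matrix is $A_{st}=\alpha_s(v_t)$. An irreducible $I\subset S$ has *positive*, *zero* or *negative type* according to the sign of the lowest real eigenvalue of the submatrix $A_I$.

A subgroup $\Gamma<W$ is *quasiconvex* if all geodesics of the Cayley graph of $(W,S)$ with endpoints in $\Gamma$ lie in a fixed bounded neighbourhood of $\Gamma$. It need not be word hyperbolic.

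### Previous results

By [DGKLM, Thm. 1.3], $W$ has a reflection representation with (naively) convex cocompact image if and only if the following holds.

> $(*)$ No two disjoint nonspherical subsets of $S$ commute, and every affine subset has type $\widetilde A$.

Under $(*)$, the group $\rho(W)$ is (naively) convex cocompact if and only if no subset has zero type [DGKLM, Thm. 1.8]. The analogous finite-covolume problem for $\rho(W)$ was solved in [FH].

For subgroups, the best result I know is [DFWZ, Thm. 1.5]. It says that $\rho|_\Gamma$ is $P_1$-Anosov when $W$ is right-angled, $\Gamma$ is hyperbolic and quasiconvex, and $\rho$ is simplicial with fully nondegenerate Cartan matrix. This genericity assumption essentially never holds for the Tits representation. In [DFWZ, §1.5] the authors suggest that, for arbitrary $\rho$, finite intersection with the virtually unipotent standard subgroups might suffice.

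### New results

**Theorem A.** *The following are equivalent.*

1. *Some homomorphism $W\to\mathrm{PGL}(V)$ with finite kernel, for some $V$, has discrete, naively convex cocompact image.*
2. *Some reflection representation of $W$ has convex cocompact image.*
3. *$W$ satisfies $(*)$.*

The new implication is (1)⇒(3). Nothing is assumed about the images of the generators.

For $w\in W$ and $I\subset S$, write $\Gamma_{w,I}=\Gamma\cap wW_Iw^{-1}$. Consider the following conditions, each required for all $w$ and $I$.

- **(Q1)** At least one of $\Gamma_{w,I}$ and $\Gamma_{w,I^\perp}$ is finite.
- **(Q2)** If $I$ has zero type, then $\Gamma_{w,I}$ is finite.
- **(Q3)** If $I$ is affine, then $\Gamma_{w,I}$ is finite or has finite index in $wW_Iw^{-1}$.

**Theorem B.** *Let $\rho$ be any reflection representation of $W$, and let $\Gamma<W$ be infinite and quasiconvex.*

*(a) $\rho(\Gamma)$ is naively convex cocompact if and only if (Q1) and (Q2) hold.*

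*(b) $\rho(\Gamma)$ is convex cocompact if and only if (Q1), (Q2) and (Q3) hold.*

The case $\Gamma=W$ recovers [DGKLM, Thm. 1.8].

**Corollary C.** *Suppose in addition that $\Gamma$ is word hyperbolic. Then $\rho|_\Gamma$ is $P_1$-Anosov if and only if $\Gamma_{w,I}$ is finite for every $w$ and every affine $I$ other than the pairs $\{s,t\}$ with $A_{st}A_{ts}>4$.*

For right-angled $W$, the condition is that $\Gamma$ has finite intersection with all conjugates of the groups $\langle s,t\rangle$, $s\ne t$, with $A_{st}A_{ts}=4$. This confirms the suggestion in [DFWZ], with conjugates included, and shows that the condition is also necessary. The proof of Theorem B uses neither the main theorems of [DGKLM] nor that of [DFWZ].

**Examples.**

1. The tetrahedral group $[3,3,6]$ contains $\widetilde G_2$, so by Theorem A it is not naively convex cocompact in any dimension. It has an index-two Coxeter subgroup satisfying $(*)$, whose diagram is a triangle with one pendant edge. So admitting a convex cocompact representation is not a commensurability invariant.
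2. In $\widetilde A_2$ with a Cartan matrix of negative type, a translation parallel to a wall generates a quasiconvex subgroup satisfying (Q1) and (Q2) but not (Q3). So the two notions, which agree for $W$ itself, differ for subgroups.
3. Quasiconvexity is needed. In $\langle s,t\rangle\times\langle s',t'\rangle$ with $A_{st}A_{ts}=A_{s't'}A_{t's'}>4$, the group $\langle sts't'\rangle$ satisfies the condition of Corollary C, but its generator is not proximal.

Sections 3 and 4 prove sufficiency in Theorem B(a), and Sections 5 and 6 prove sufficiency in B(b). Section 7 proves necessity, Corollary C and Theorem A.

## 2. Preliminaries

### Standard facts

We use basic Coxeter theory freely [BB, Da]. Write $\ell$ for word length. A path is geodesic if and only if it crosses no wall twice. Two walls are disjoint if the product of their reflections has infinite order. The group $W$ is virtually torsion-free. Proper subsets of an affine set are spherical. Each $X\subset W$ lies in a smallest parabolic subgroup $\operatorname{Pc}(X)$. We also use two theorems.

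- **(C1)** There is a constant such that any vertex farther than this constant from a wall is separated from that wall by another wall [BH].
- **(C2)** If no irreducible component of $I$ is spherical, the normalizer of $W_I$ is $W_I\times W_{I^\perp}$ [De].

Reflection representations of $W$ are faithful and discrete, also as maps to $\mathrm{PGL}(V)$. For the following facts of Vinberg's theory, see [DGKLM, Ex. 3.10, Facts 3.15 and 3.17, and the proofs of Lemma 3.22 and Prop. 6.1]. Let $I$ be irreducible.

- **(V1)** $I$ has positive type if and only if it is spherical. If $I$ has zero type, then it is affine and a finite-index subgroup of $W_I$ acts unipotently.
- **(V2)** If $I$ has negative type, $x\ge0$ and $A_Ix\ge0$, then $x=0$. If $A_Ix=0$ for some $x$ with positive entries, then $I$ has zero type.
- **(V3)** If $I$ is affine of negative type, then it has type $\widetilde A_{m-1}$, where $m=|I|$. The space $V_I=\operatorname{span}\{v_s:s\in I\}$ has a complement fixed pointwise by $W_I$. For some $a>1$ and some basis $f_1,\dots,f_m$ of $V_I$, the translation lattice $\{\nu\in\mathbb Z^m:\sum\nu_j=0\}$ acts by $f_j\mapsto a^{\nu_j}f_j$.

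### The root space

Rescale the pairs $(\alpha_s,v_s)$ so that some $y_0\in V$ has $\alpha_s(y_0)=-1$ for all $s$. This does not change types.

Let $\widehat U$ have basis $\{e_t,o_t:t\in S\}$, and set
$$\alpha_s(e_t)=A_{st},\qquad \alpha_s(o_t)=-\delta_{st},\qquad sx=x-\alpha_s(x)e_s.$$
By Vinberg's theorem this is a reflection representation, and $o=\sum o_t$ lies in its open chamber. Let $U$ be the invariant subspace spanned by the $e_s$, with the coordinatewise order and the norm $|x|=\sum|x_s|$. Let $U_I=\operatorname{span}\{e_s:s\in I\}$. The map $\pi:U\to V$, $e_s\mapsto v_s$, is equivariant.

By [DGKLM, Lemma 5.5 and its proof], $we_s\ge0$ when $\ell(ws)>\ell(w)$, and $\alpha_s(wo)$ has the sign of $\ell(w)-\ell(sw)$.

For $w_j=s_1\cdots s_j$, telescoping gives
$$w_kx=x-\sum_{j=1}^k\alpha_{s_j}(x)\,w_{j-1}e_{s_j}.\tag{1}$$
Hence $c_t(w):=wo_t-o_t$ and $c(w):=\sum_tc_t(w)=wo-o$ are nonnegative vectors of $U$. The same telescoping in $V$ gives
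$$\rho(w)y=y-\sum_t\alpha_t(y)\,\pi c_t(w).\tag{2}$$
So $\|\rho(w)\|=O(1+|c(w)|)$. By discreteness, $|c(w)|\to\infty$ as $\ell(w)\to\infty$.

For $x\ge 0$ in $U$ with support $J$, the signs of the entries of $A$ and (V2) give:
$$s\notin J\ \Longrightarrow\ \alpha_s(x)\le0,\text{ with equality if and only if }s\in J^\perp;\tag{3}$$
$$I\text{ has negative type and }\alpha_s(x)=0\text{ for all }s\in I\ \Longrightarrow\ J\subset I^\perp.\tag{4}$$

Let
$$Z=\{x\in U:wx\ge0\text{ for all }w\in W\}.$$
This is the closed imaginary cone; compare [Dy] and [DGKLM, §5]. If $\tau_n\to\infty$, every limit of $c_t(w_n)/\tau_n$ lies in $Z$, because $uc_t(w_n)=c_t(uw_n)-c_t(u)$.

### Quasiconvexity

Fix an infinite quasiconvex $\Gamma<W$. A set is *near $\Gamma$* if it lies in a bounded neighbourhood of $\Gamma$.

A geodesic $(w_k)$ has *letters* $s_k=w_{k-1}^{-1}w_k$ and *reflections* $r_k=w_kw_{k-1}^{-1}$. The *recurrent set* of a ray is the set of letters occurring infinitely often. A *$\Gamma$-ray* is a geodesic ray near $\Gamma$.

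**Lemma 1.**

*(a) For every $r$, the union of all geodesics with endpoints within $r$ of $\Gamma$ is near $\Gamma$. In particular, conjugates of $\Gamma$ are quasiconvex.*

*(b) If $H<W$ and an infinite subset of $wH$ is near $\Gamma$, then $\Gamma\cap wHw^{-1}$ is infinite.*

*(c) Let $J\subset I^\perp$. If $X\subset W_I\times W_J$ has infinite projection to $W_I$ and $wX$ is near $\Gamma$, then $\Gamma_{w,I}$ is infinite.*

*(d) Under (Q1) and (Q2), the recurrent set $I$ of a $\Gamma$-ray is irreducible of negative type, and $\Gamma_{w_k,I}$ is infinite for large $k$.*

*Proof.* (a) It suffices to show that a geodesic from $x$ to $ys$, with $s\in S$, is uniformly close to a geodesic from $x$ to $y$. If $ys$ is closer to $x$ than $y$ is, extend the geodesic. Otherwise it crosses the wall of $ysy^{-1}$. Deleting that edge and reflecting the remaining segment gives a geodesic to $y$. Both ends of that segment are adjacent to the wall, so no other wall separates one of its vertices from this wall. By (C1), the reflection moves its vertices a bounded distance.

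(b) Infinitely many elements $wh_n$ lie in one coset $\Gamma f$. Then $wh_nh_1^{-1}w^{-1}\in\Gamma$.

(c) If $uv\in X$ with $u\in W_I$ and $v\in W_J$, then $wu$ lies on a geodesic from $w$ to $wuv$. Apply (a) and (b).

(d) A tail of the ray lies in $w_kW_I$. By (c), $\Gamma_{w_k,J}$ is infinite for each component $J$ of $I$. Now use (Q1), (Q2) and (V1). ∎

## 3. Limit vectors can be contracted

In Sections 3, 4 and 6 we assume (Q1) and (Q2).

Let $\Lambda\subset Z$ be the set of nonzero limits
$$\lim c(\gamma_n)/\tau_n=\lim\gamma_no/\tau_n,\qquad\gamma_n\in\Gamma,\quad\tau_n\to\infty.$$
It is a $\Gamma$-invariant cone, and its unit vectors form a nonempty compact set.

**Lemma 2.** *For $\xi\in\Lambda$ and $w\in W$, some $s$ satisfies $\alpha_s(w^{-1}\xi)>0$.*

*Proof.* Suppose that $\eta=w^{-1}\xi$ has $\alpha_s(\eta)\le0$ for all $s$. Let $J$ be its support, and write $\eta=\lim c(w^{-1}\gamma_n)/\tau_n$. Factor $w^{-1}\gamma_n=b_nu_n$, where $b_n\in W_{J^\perp}$ and $u_n$ is shortest in $W_{J^\perp}u_n$. Lengths add in this product.

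If $\ell(su)>\ell(u)$, then $c(su)-c(u)$ is a positive multiple of $e_s$. Thus $0\le c(u_n)\le c(b_nu_n)$, and these two vectors agree outside $J^\perp$. Since $\eta$ vanishes on $J^\perp$, we get $c(u_n)/\tau_n\to\eta$. In particular $\ell(u_n)\to\infty$.

Pass to a subsequence along which reduced words for $u_n$ converge to an infinite reduced word $s_1s_2\cdots$. These words label terminal segments, starting at $wb_n$, of geodesics from $w$ to $\gamma_n$. By Lemma 1(a) we may assume that all $wb_n$ lie in one coset $\Gamma f$. The limit word then labels a $\Gamma$-ray from $f$.

Inductively, every $s_k$ fixes $\eta$. Indeed, if $s_1,\dots,s_{k-1}$ do, then
$$0\ge\alpha_{s_k}(\eta)=\lim_n\alpha_{s_k}(s_{k-1}\cdots s_1u_no)/\tau_n\ge0.$$
By (3), all letters lie in $J\cup J^\perp$. A first letter in $J^\perp$ could be commuted to the front, contradicting the minimality of $u_n$. So the recurrent set $I$ is contained in $J$. But Lemma 1(d) and (4) give $J\subset I^\perp$, a contradiction. ∎

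The next construction is a greedy form of the numbers game [BB, §4.3].

**Lemma 3.** *For $\xi\in\Lambda$ and $w_0\in W$, there are a $\Gamma$-ray $(w_k)$ and $\varepsilon\in(0,1)$ such that the vectors $\xi_k=w_k^{-1}\xi$ satisfy*
$$\alpha_{s_{k+1}}(\xi_k)\ge\varepsilon|\xi_k|.\tag{5}$$
*Consequently,*
$$|\xi_{k+1}|\le(1-\varepsilon)|\xi_k|,\qquad \operatorname{supp}\xi_k=\{s_j:j>k\}.\tag{6}$$

We call this a *contracting ray* for $\xi$.

*Proof.* Choose $s_{k+1}$ to maximize $\alpha_s(\xi_k)$. The maximum is positive by Lemma 2. Write $\xi=\lim\gamma_no/\tau_n$. For fixed $k$ and large $n$, each of the first $k$ steps decreases the distance to $\gamma_n$. So the path is a $\Gamma$-ray, by Lemma 1(a).

The $\xi_k$ therefore lie in finitely many translates of $\Lambda$. Lemma 2 and compactness give (5). The step from $\xi_k$ to $\xi_{k+1}$ lowers the $s_{k+1}$-coordinate by at least $\varepsilon|\xi_k|$ and leaves the others unchanged. All $\xi_k$ are nonnegative, so they tend to $0$ and (6) follows. ∎

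## 4. Naive convex cocompactness

Let $K\subset Z$ be the convex cone generated by $\Lambda$. It is closed, and its nonzero elements are finite sums of elements of $\Lambda$. Consider the compact Dirichlet-type set
$$D=\{x\in K:|x|=1,\ |\gamma x|\ge1\text{ for all }\gamma\in\Gamma\}.$$

**Lemma 4.** *$D$ is nonempty.*

*Proof.* Take $x$ in the relative interior of $K$, and let $\mu=\inf_\gamma|\gamma x|$. If $\mu>0$, any limit of $\gamma_nx/\mu$ along a minimizing sequence lies in $D$.

Suppose $\mu=0$. For some $N$, we have $Nx-\xi\in K$ for all unit $\xi\in\Lambda$. Hence some $\gamma\in\Gamma$ satisfies $|\gamma\xi|<|\xi|$ on all of $\Lambda$. This $\gamma$ has infinite order, so $|c(\gamma^{n+1})|\ge|c(\gamma^n)|$ for infinitely many $n$. A limit $\xi$ of $c(\gamma^n)/|c(\gamma^n)|$ along these $n$ has $|\gamma\xi|\ge|\xi|$, a contradiction. ∎

**Proposition 5.** *There is $\kappa>0$ such that $|\gamma x|\ge\kappa\|\rho(\gamma)\|$ for all $x\in D$ and $\gamma\in\Gamma$.*

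*Proof.* Define $U',\alpha'_s,c',\Lambda'$ as above, using the transposed Cartan matrix. The computation (2) in $V^*$ gives $\|\rho(w^{-1})\|=O(1+|c'(w)|)$. Transposition preserves types, so Lemma 3 applies to $\Lambda'$.

The pairing $\langle y,x\rangle=-y^{\mathsf T}Ax$ on $U'\times U$ is $W$-invariant, with $\langle e_s,x\rangle=-\alpha_s(x)$ and $\langle y,e_s\rangle=-\alpha_s'(y)$. Using $c'(ws)=c'(w)+we_s$, induction on length gives
$$|w^{-1}z|=|z|+\langle c'(w),z\rangle\qquad(z\in Z).$$
In particular, the pairing is nonnegative on $\Lambda'\times Z$.

Suppose the proposition fails. Then $|\gamma_n^{-1}x^{(n)}|/|c'(\gamma_n)|\to0$ for some $x^{(n)}\in D$ and some $\gamma_n\to\infty$ in $\Gamma$. Taking limits gives $x\in D$ and $\psi\in\Lambda'$ with $\langle\psi,x\rangle=0$.

Let $(w_k)$ be a contracting ray for $\psi$, with recurrent set $I$. Put $\psi_k=w_k^{-1}\psi$ and $x_k=w_k^{-1}x$. For $s=s_{k+1}$,
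$$0\le\langle\psi_k,sx_k\rangle=\alpha_s'(\psi_k)\,\alpha_s(x_k).$$
So $\alpha_s(x_k)\ge0$, and $x_k$ decreases coordinatewise to a limit $x_\infty\ge0$. This limit is nonzero, because $x\in D$ and the ray is near $\Gamma$. It is fixed by $I$, so by (4) it is supported in $I^\perp$.

Fix a large $k$. Then $x_k$ agrees with $x_\infty$ outside $I$. Write $x$ as a sum of elements of $\Lambda$. For one summand $\xi$, the vector $w_k^{-1}\xi$ lies in $U_I\oplus U_{I^\perp}$ and has nonzero second component.

By (6), a contracting ray for $\xi$ starting at $w_k$ has all its letters in $I\cup I^\perp$. The second component is unaffected by letters of $I$ and must tend to zero. So infinitely many letters lie in $I^\perp$. By Lemma 1(c), $\Gamma_{w_k,I^\perp}$ is infinite. By Lemma 1(d), so is $\Gamma_{w_k,I}$. This contradicts (Q1). ∎

**Proof of sufficiency in Theorem B(a).** By (6) and Lemma 1(d), the support of each nonzero $x\in K$ contains a subset of negative type. By (4), some $\alpha_s(x)$ is nonzero, so $\pi x\ne0$. Since $K$ has a compact convex base, there is $\varphi\in V^*$ with $\varphi(\pi x)\ge|x|$ on $K$.

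By Proposition 5, a small bounded open neighbourhood $\mathcal N$ of $\pi D$ satisfies
$$\varphi(\rho(\gamma)y)\ge\tfrac\kappa2\|\rho(\gamma)\|\qquad(y\in\mathcal N,\ \gamma\in\Gamma).$$
Let $\widetilde\Omega$ be the open cone of positive linear combinations of points of $\rho(\Gamma)\mathcal N$. On this cone, $\varphi$ is bounded below by a positive multiple of the norm. So $\Omega=\mathbb P(\widetilde\Omega)$ is an invariant properly convex open set. Moreover, each $y\in\widetilde\Omega$ has a constant $\kappa_y>0$ with
$$\varphi(\rho(\gamma)y)\ge\kappa_y\|\rho(\gamma)\|\qquad(\gamma\in\Gamma).\tag{7}$$

Let $\mathcal C=\mathbb P(\widetilde\Omega\cap\pi K)$. It is closed and convex in $\Omega$, and nonempty by Lemma 4. If $x\in K$ and $\pi x\in\widetilde\Omega$, then $\gamma\mapsto|\gamma x|$ is proper by (7). It attains its minimum, so $x\in\mathbb R_{>0}\Gamma D$. Thus $\mathcal C=\rho(\Gamma)\mathbb P(\pi D)$, and the action on $\mathcal C$ is cocompact. ∎

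For $x\in D$ and $z\in K$, the function $\gamma\mapsto|\gamma(x+z)|\ge|\gamma x|$ is also proper, so $\pi(x+z)\in\widetilde\Omega$. Therefore
$$\overline{\mathcal C}=\mathbb P(\pi K),\qquad \pi K\subset\operatorname{cl}\widetilde\Omega.\tag{8}$$

## 5. Two lemmas on walls

The statements in this section concern only $(W,S)$. To prove them, let $W$ act on $\mathbb R^S$ with the Tits Cartan matrix $2B$, where $B(e_s,e_t)=-\cos(\pi/m_{st})$. The *roots* are the vectors $we_s$. We use the following facts [BB, §4.5].

- **(T1)** Nonproportional roots satisfy $|B(\beta,\beta')|<1$ if and only if the product of their reflections has finite order. Only finitely many such values of $B$ occur.
- **(T2)** The roots $\beta_k=w_{k-1}e_{s_k}$ of a geodesic satisfy $B(\beta_j,\beta_k)>-1$. (Otherwise one element would invert infinitely many positive roots.)

By (T1), each nonsimple positive root is lowered a definite amount by some generator. So bounded sets contain only finitely many roots. We also have:

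- **(T3)** Every infinite set of pairwise nonproportional roots contains two distinct roots with $|B(\beta,\beta')|\ge1$.

Otherwise $B$ would take finitely many values on the set. Two of the forms $B(\beta,\cdot)$ and $B(\beta',\cdot)$ would then agree on its span, giving $B(\beta,\beta')=1$.

If a ray has recurrent set $I$, the group $w_kW_Iw_k^{-1}$ is independent of $k$ for large $k$. Call it the *tail group*.

**Lemma 6.** *Suppose a geodesic ray has irreducible recurrent set $I$. Then any parabolic subgroup containing infinitely many of its reflections contains its tail group.*

*Proof.* Translate so that the parabolic subgroup is $W_J$. Only finitely many walls separate $1$ from $w_0$, so after changing an initial segment we may assume $w_0=1$.

Let $z$ be a limit of $\beta_k/|\beta_k|$ along indices with $r_k\in W_J$. The vectors $z_i=w_i^{-1}z$ are nonzero and nonnegative. Their supports $J_i$ satisfy $J_0\subset J$, and $J_i\subset I$ for large $i$.

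By (T2) and $|\beta_k|\to\infty$, we have $B(e_{s_{i+1}},z_i)\ge0$. Hence $J_{i+1}\subset J_i$, and $s_{i+1}\in J_i\cup J_i^\perp$ by (3). Irreducibility of $I$ forces $J_i=I$ eventually. Since $s_{i+1}$ normalizes $W_{J_i}$, the groups $w_iW_{J_i}w_i^{-1}$ decrease with $i$. So they all lie in $W_J$. ∎

The next lemma is a variant of Caprace's grid lemma (see [CM]). The fact about differences of roots proved along the way appears in [Fu].

**Lemma 7.** *Let $(w_k)_{k\in\mathbb Z}$ be a geodesic line whose forward and backward recurrent sets $I^+$ and $I^-$ are irreducible. Let $P^+$ be its forward tail group. Suppose that $X,Y\subset\mathbb Z$ are disjoint, that $X$ is unbounded in both directions, that $Y$ is unbounded below, and that $r_ir_j$ has finite order for all $i\in X$ and $j\in Y$.*

*Then $I^-$ is affine. For all sufficiently negative $k$, the group $w_k^{-1}P^+w_k$ lies in $W_{I^-}$ or in $W_{(I^-)^\perp}$.*

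*Proof.* Reindex and translate so that $k=0$, $w_0=1$, and $s_j\in I^-$ for all $j\le0$. By (T1), the forms $B(\beta_j,\cdot)$ with $j\in Y$ have finitely many restrictions to $\operatorname{span}\{\beta_i:i\in X\}$. By (T2) and (T3), there are $j<j'\le0$ in $Y$ with the same restriction and with $B(\beta_j,\beta_{j'})\ge1$. The nonzero vector $y=\beta_{j'}-\beta_j$ is supported in $I^-$ and is fixed by every $r_i$ with $i\in X$.

Choose $g\in W$ such that $p=g\beta_{j'}$ and $q=-g\beta_j$ are both positive, with $|p+q|$ minimal. Such elements exist, since $w_j^{-1}$ makes both positive. We claim that $B(p+q,e_s)\le0$ for all $s$. If $e_s\in\{p,q\}$, this follows from $B(p,q)\le-1$. Otherwise $sp$ and $sq$ are positive, and it follows from minimality.

Apply (1) to reduced words and to $gy=p+q$. It shows that the whole orbit of $y$ is nonnegative and that the stabilizer of $y$ is parabolic. By Lemma 6, this stabilizer contains both tail groups, $W_{I^-}$ and $P^+$.

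By (3) and irreducibility, $y$ has support exactly $I^-$. By (V2) and (V1), $I^-$ is affine. By (1) and (3), the stabilizer of $y$ is $W_{I^-}\times W_{(I^-)^\perp}$. Each reflection of this product lies in one factor, so the irreducible group $P^+$ lies in one factor. ∎

## 6. Convex cocompactness

We return to the Cartan matrix $A$.

**Proposition 8.** *If $\xi\in\Lambda$ does not span an extreme ray of $Z$, then the recurrent set $I$ of a contracting ray for $\xi$ from $w_0=1$ is affine.*

*Proof.* Normalize $|\xi|=1$ and put $\theta_k=|w_k^{-1}\xi|$. Define
$$E=\{z\in U:\sup_k|w_k^{-1}z|/\theta_k<\infty\}.$$
This subspace contains every $z\in Z$ with $\xi-z\in Z$, so $\dim E\ge2$. Set
$$L_k=\theta_k^{-1}w_k^{-1}|_E,\qquad \phi_k=\alpha_{s_k}\circ L_{k-1},\qquad q_k=\theta_{k-1}w_{k-1}e_{s_k}\ge0.$$
The $L_k$ and $\phi_k$ are bounded, $\phi_k(\xi)\ge\varepsilon$, and
$$r_kz=z-\phi_k(z)q_k\qquad(z\in E).\tag{9}$$
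Since $r_k\xi\ge0$, we get $|q_k|\le1/\varepsilon$. For fixed $w$, the length $\ell(ww_k)$ eventually increases, so $wq_k\ge0$ for large $k$. Thus all limits of the $q_k$ lie in $Z$.

*Step 1: passing to a limit line.* Suppose $I$ is not affine. Let $M$ exceed the length of every element of every finite $W_J$. There are infinitely many $k$ for which $\{s_{k+1},\dots,s_{k+M+1}\}$ lies in no affine set. Otherwise the affine sets containing two consecutive late windows would have nonspherical intersection and hence coincide, making $I$ affine.

Choose such indices $k_n\to\infty$. After a diagonal extraction, all $w_{k_n}$ lie in one coset $\Gamma\bar w_0$, the maps $\bar w_0L_{k_n}$ converge to a map $L$, and for each $i\in\mathbb Z$,
$$\big(s_{k_n+i},\ \phi_{k_n+i},\ q_{k_n+i},\ \theta_{k_n+i}/\theta_{k_n}\big)\longrightarrow(\bar s_i,\bar\phi_i,\bar q_i,\bar\theta_i).$$
Here $\bar\theta_i>0$, since generators change norms by bounded factors.

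The letters $\bar s_i$ define a geodesic line $(\bar w_i)$ near $\Gamma$, with reflections $\bar r_i$. Its recurrent sets $I^\pm$ are irreducible by Lemma 1(d). Put $a_i=\alpha_{\bar s_i}\circ\bar w_{i-1}^{-1}$. Then
$$L(E\cap Z)\subset Z,\qquad a_i\circ L=\bar\theta_{i-1}\bar\phi_i.$$

*Step 2: the nonzero $\bar q_i$ have finitely many directions.* When $\bar q_i\ne0$, put $z_i=\bar q_i/|\bar q_i|$. By (9), $z-\bar\phi_i(z)\bar q_i\in Z$ for all $z\in E\cap Z$. If such a $z$ is a unit vector on an extreme ray of $Z$ and $\bar\phi_i(z)>0$, it follows that $z=z_i$.

The vector $\xi$ is a convex combination of extreme unit vectors of $Z$ lying in $E$, and $\bar\phi_i(\xi)\ge\varepsilon$. So $z_i$ is one of these vectors, and
$$\bar\phi_i(z_i)\ge\varepsilon,\qquad \bar\phi_i(z_j)\le0\quad\text{if }z_j\ne z_i.\tag{10}$$
The $\bar\phi_i$ are uniformly bounded. Hence distinct $z_i$ are uniformly separated, and there are only finitely many.

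*Step 3: every long window contains two directions.* For $z\in E$, formula (1) applied to $w_k^{-1}z$ reads
$$z=\theta_kL_kz-\sum_{j=1}^k\frac{\theta_k}{\theta_{j-1}}\,\alpha_{s_j}(L_kz)\,q_j.$$
By (6), there is $R$ such that the terms with $j\le k-R$ have total norm at most $|z|/2$, for all $k$ and $z$. Take $k=k_n+i$ and let $n\to\infty$. Every $z\in E$ is then within $|z|/2$ of the subspace $\operatorname{span}\{\bar q_j:i-R<j\le i\}$ of $E$. So this subspace is all of $E$.

Choose a direction that occurs for infinitely many negative indices. Let $Y$ be the set of indices where it occurs, and let $X$ be the set of all other indices with $\bar q_i\ne0$. Since $\dim E\ge2$, the set $X$ meets every window of length $R$.

*Step 4: if $i<j$ and $z_i\ne z_j$, then $\bar r_i\bar r_j$ has finite order.* By (10), the vector $z=Lz_j\in Z$ satisfies $a_j(z)>0\ge a_i(z)$.

For $\delta>0$, the proper function $w\mapsto|wz|+\delta|c(w)|$ has a minimum on $W$. At a minimum, $\alpha_s(w(z+\delta o))\le0$ for all $s$. So $z+\delta o$ lies in a closed chamber of $\widehat U$. Hence $z$ is a limit of points $x_n$ of open chambers.

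Suppose the product has infinite order. The two walls are then disjoint, and the line crosses wall $i$ first. So on open chambers, $a_j>0$ implies $a_i>0$. Therefore $a_i(x_n)>0$ for large $n$, which gives $a_i(z)=0$. But now $\bar r_ix_n\to z$ as well, and these points eventually have $a_j>0>a_i$. This is a contradiction.

*Step 5: conclusion.* Lemma 7 applies. So $I^-$ is affine, and we can choose $k<0$ with $\bar s_{k+1}\in I^-$ and $\bar w_k^{-1}P^+\bar w_k\subset W_J$, where $J$ is $I^-$ or $(I^-)^\perp$.

The nonzero vectors $\bar\xi_i=\bar w_i^{-1}L\xi\in Z$ inherit (5). Hence $\operatorname{supp}\bar\xi_i=\{\bar s_j:j>i\}$. Taking $i$ large shows that $L\xi$ is a combination of $(-1)$-eigenvectors of reflections in $P^+$. Since $W_J$ acts trivially on $U/U_J$, we get $\bar\xi_k\in U_J$.

The support of $\bar\xi_k$ contains $\bar s_{k+1}$, so $J=I^-$. Thus $\bar s_1,\dots,\bar s_{M+1}$ all lie in the affine set $I^-$. This contradicts the choice of the $k_n$. ∎

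**Proof of sufficiency in Theorem B(b).** Take $\Omega$ and $\mathcal C$ from Section 4. Let $y\in\widetilde\Omega$ and let $\gamma_n\to\infty$ in $\Gamma$. After extraction, $c_t(\gamma_n)/|c(\gamma_n)|\to\eta_t\in Z$ for each $t$, and $\xi=\sum_t\eta_t\in\Lambda$. By (2),
$$\rho(\gamma_n)/|c(\gamma_n)|\longrightarrow T=-\sum_t\alpha_t(\cdot)\,\pi\eta_t,\qquad Ty_0=\pi\xi\ne0.\tag{11}$$
By (7), $Ty\ne0$, so $[\rho(\gamma_n)y]\to[Ty]$. By (8), it suffices to show that $[Ty]\in\mathbb P(\pi K)$.

If $\xi$ spans an extreme ray of $Z$, then all $\eta_t$ are multiples of $\xi$, and $[Ty]=[\pi\xi]$.

Otherwise Proposition 8, (6) and Lemma 1(d) give $\xi\in wU_I$, where $I$ is affine of negative type and $\Gamma_{w,I}$ is infinite. Since $0\le w^{-1}\eta_t\le w^{-1}\xi$, we have $Ty\in\rho(w)V_I$.

By (Q3), $\Gamma_{w,I}$ has finite index in $wW_Iw^{-1}$. Let $g_j=\rho(w)f_j$, with $f_j$ as in (V3). For each $j$, some $\delta_j\in\Gamma_{w,I}$ has positively rescaled powers $\rho(\delta_j^n)$ converging to a projection $p_j$ onto $\mathbb Rg_j$ that kills the other $g_l$. Applying (11) to the sequence $\delta_j^n$ shows that $g_j\in\pi\Lambda$, after changing its sign if necessary.

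The cone $\operatorname{cl}\widetilde\Omega$ contains $g_j$ and $p_jTy$, and it contains no line. So $p_jTy$ is a nonnegative multiple of $g_j$. Therefore $Ty=\sum_jp_jTy\in\pi K$. ∎

## 7. Obstructions

We use the flat torus theorem of Islam and Zimmer [IZ, Thm. 1.6]:

> Let $G$ be naively convex cocompact, with sets $\mathcal C\subset\Omega$. Every maximal abelian subgroup of $G$ acts cocompactly on a properly embedded open simplex in $\mathcal C$ and fixes its vertices. It is virtually $\mathbb Z^d$, where $d$ is the dimension of the simplex.

Lift $G$ to matrices of determinant $\pm1$ preserving an open convex cone $\widetilde\Omega$ over $\Omega$. Let $\lambda(g)$ be the logarithm of the spectral radius of the lift.

For $y\in\widetilde\Omega$ there is a constant $N_y$ with
$$\|g\|\le N_y\|gy\|\qquad(g\in G).\tag{12}$$
Indeed, for some $\delta>0$ the vectors $gy\pm\delta gu$ lie in $\widetilde\Omega$ for all unit $u$, and on this cone the norm is comparable to a linear form.

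**Lemma 9.** *Let $H\cong\mathbb Z^d$, with $d\ge1$, have finite index in a maximal abelian subgroup of $G$. There are common eigenvectors $x_0,\dots,x_d$ of $H$, with eigenvalues $e^{\chi_i(h)}$ for distinct homomorphisms $\chi_i:H\to\mathbb R$, such that $\sum x_i\in\widetilde\Omega$ and $\lambda=\max_i\chi_i$ on $H$. The set*
$$\Sigma_H=\{h\in H\otimes\mathbb R:\chi_i(h)\le1\text{ for all }i\}$$
*is a $d$-simplex with $0$ in its interior.*

*Proof.* Take the $x_i$ over the vertices of the simplex given by the flat torus theorem. Applying (12) to $y=\sum x_i$ and to the powers of $h$ gives $\lambda=\max\chi_i$. Extend $\lambda$ to $H\otimes\mathbb R$ by this formula.

By cocompactness, the forms $\chi_i-\chi_0$, $1\le i\le d$, are linearly independent. So $\lambda(h)+\lambda(-h)=\max\chi_i(h)-\min\chi_i(h)$ is a norm. The determinant condition gives $\lambda(-h)\le(\dim V)\lambda(h)$ on $H$, and hence on $H\otimes\mathbb R$. Thus $\Sigma_H$ is a bounded neighbourhood of $0$ cut out by $d+1$ inequalities. It is therefore a simplex. ∎

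### Proof of Theorem A

The implication (3)⇒(2) is [DGKLM, Thm. 1.3], and (2)⇒(1) is immediate. Assume (1), and let $G$ be the image.

Let $J_1,\dots,J_k$ be any maximal family of disjoint, pairwise commuting, minimal nonspherical subsets of $S$. Let $J$ be their union. By maximality, $J^\perp$ is spherical. We show that $k=1$, and that $J_1$ has type $\widetilde A$ if it is affine. This proves $(*)$, because any affine set, and any two disjoint commuting minimal nonspherical sets, belong to such a family.

If $J_i$ is affine, let $R_i=W_{J_i}$ and let $H_i$ be its translation lattice. Otherwise $W_{J_i}$ is word hyperbolic by Moussong's criterion [DGKLM, Rem. 1.6]. In that case, use (T3) to choose an infinite dihedral subgroup $R_i<W_{J_i}$, and let $H_i$ be its cyclic subgroup of index two.

In both cases $H_i$ has finite index in its centralizer in $W_{J_i}$. Also $\operatorname{Pc}(H_i)=W_{J_i}$, since the proper parabolic subgroups of $W_{J_i}$ are finite.

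Let $H=\prod H_i$, of rank $d$. Its centralizer in $W$ normalizes $\operatorname{Pc}(H)=W_J$, so by (C2) it lies in $W_J\times W_{J^\perp}$. Hence $H$ has finite index in its centralizer. The same holds in $G$, because $H$ is finitely generated and the kernel is finite. So Lemma 9 applies to $H$.

By conjugation, $\prod R_i$ acts on $H\otimes\mathbb R=\bigoplus(H_i\otimes\mathbb R)$ as a finite reflection group $F$ with no nonzero fixed vector. The group $F$ preserves $\lambda$, and hence the simplex $\Sigma_H$.

The barycentre of any $F$-orbit of vertices is fixed, so it equals the interior point $0$. Thus $F$ is transitive on the vertices. A reflection preserving a simplex acts on its vertices as a transposition, and a transitive permutation group generated by transpositions is the full symmetric group. So $F$ is the irreducible reflection group of type $A_d$. Therefore $k=1$, and if $J_1$ is affine, it has type $\widetilde A_d$. ∎

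### Necessity in Theorem B

Assume that $\rho(\Gamma)$ is naively convex cocompact. By Lemma 1(a) we may conjugate $\Gamma$ freely, so it suffices to check each condition for $w=1$.

**(Q2).** A naively convex cocompact group has no nontrivial unipotent element [DGK, Prop. 10.3]. Apply (V1).

**(Q1).** Suppose (Q1) fails. Choose elements $g\in\Gamma\cap W_I$ and $g'\in\Gamma\cap W_{I^\perp}$ of infinite order. Replace $g$ by a power whose parabolic closure has minimal rank. This closure has no finite irreducible factor. After conjugating by an element of $W_I$ and shrinking $I$, we may assume $\operatorname{Pc}(g)=W_I$.

Let $H'$ be a maximal abelian subgroup of $\Gamma$ containing $g$ and $g'$. It is finitely generated by the flat torus theorem, and it lies in $W_I\times W_{I^\perp}$ by (C2).

Write $h\in H'$ as $h_1h_2$ in this product. Then $h_1^n$ lies on a geodesic from $1$ to $h^n$. By Lemma 1(b), some positive power of $h_1$ lies in $\Gamma$. This power commutes with $H'$, so it lies in $H'$. Hence $H'$ has a finite-index free abelian subgroup $H=H_1\times H_2$, where $H_1<W_I$ and $H_2<W_{I^\perp}$ are both nontrivial.

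For $h_i\in H_i$, the commuting matrices $\rho(h_1)$ and $\rho(h_2)$ satisfy $(\rho(h_1)-1)(\rho(h_2)-1)=0$. Simultaneous triangularization gives
$$\lambda(h_1h_2)=\max\{\lambda(h_1),\lambda(h_2)\}.$$
So $\Sigma_H$ is a product of two polytopes of positive dimension. Such a product has at least $\dim\Sigma_H+2$ facets, which contradicts Lemma 9.

**(Q3).** Now assume that $\rho(\Gamma)$ is convex cocompact, with sets $\mathcal C\subset\Omega$. Let $I$ be affine with $\Gamma\cap W_I$ infinite. By (Q2), $I$ has negative type, so (V3) applies. Let $H$ be the intersection of $\Gamma$ with the translation lattice, and let $d\ge1$ be its rank. We must show that $d=m-1$.

By (C2), the centralizer $Z_\Gamma(H)$ lies in $W_I\times W_{I^\perp}$. Its projection to $W_{I^\perp}$ is finite, by (Q1) and Lemma 1(c). So $H$ has finite index in $Z_\Gamma(H)$, and Lemma 9 applies.

The group $\rho(H)$ is diagonalizable with positive eigenvalues. Let $E_i$ be the weight space of $\chi_i$, and let $p_i$ be the projection onto it along the other weight spaces. Choose $h_i\in H$ in the open cone over the $i$-th facet of $\Sigma_H$, such that distinct weights take distinct values at $h_i$. Then
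$$e^{-n\chi_i(h_i)}\rho(h_i^n)\longrightarrow p_i.$$
For $y\in\widetilde\Omega$, (12) gives $p_iy\ne0$, and convex cocompactness gives $[p_iy]\in\overline{\mathcal C}$.

The convex cone $O=\sum_ip_i(\widetilde\Omega)$ is open in $\bigoplus E_i$, lies in $\operatorname{cl}\widetilde\Omega$, and contains $\sum x_i\in\widetilde\Omega$. Hence $O=\widetilde\Omega\cap\bigoplus E_i$, and $\mathbb P(O)$ is a closed subset of $\mathcal C$.

For $y\in O$ and $h\in H$, both $e^{\lambda(h)}y-\rho(h)y$ and $\rho(h)y-e^{-\lambda(h^{-1})}y$ lie in $\operatorname{cl}\widetilde\Omega$. So each $h$ moves the points of $\mathbb P(O)$ a bounded distance in the Hilbert metric of $\Omega$.

We now use the standard centralizer argument. Take a compact set $\mathcal C_0$ with $\rho(\Gamma)\mathcal C_0=\mathcal C$, and consider all $\gamma$ for which $\rho(\gamma)\mathcal C_0$ meets $\mathbb P(O)$. By properness, $\gamma^{-1}h\gamma$ takes finitely many values for each generator $h$ of $H$. So these $\gamma$ lie in finitely many right cosets of $Z_\Gamma(H)$. It follows that $H$ acts cocompactly on $\mathbb P(O)$.

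The map $p_i:\mathbb P(O)\to\mathbb P(E_i)$ is $H$-invariant, so its image is compact. The image is also open and properly convex. Hence $\dim E_i=1$. Since $\chi_i\ne0$, we have $E_i=\mathbb Rf_{j(i)}$ for distinct indices $j(0),\dots,j(d)$.

Thus $h_i\in\mathbb Z^m$ has a unique largest coordinate, at position $j(i)$. Let $\omega_j$ be the translation with $j$-th coordinate $m-1$ and all other coordinates $-1$. The length formula $\ell(\nu)=\sum_{j<l}|\nu_j-\nu_l|$ shows that $n\omega_{j(i)}$ lies on a geodesic from $0$ to $nmh_i$, for all $n\ge1$. By Lemma 1(b), a nonzero multiple of $\omega_{j(i)}$ lies in $H$.

So $d+1$ distinct vectors $\omega_j$ lie in a space of dimension $d$. Any $m-1$ of the $\omega_j$ are linearly independent, so $d+1=m$. This completes the proof of Theorem B. ∎

### Proof of Corollary C

A hyperbolic group contains no $\mathbb Z^2$. So (Q1) holds, and the condition in the corollary is equivalent to (Q2) together with (Q3).

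By [DGK, Thms. 1.4 and 1.15], an infinite discrete hyperbolic group preserving a nonempty properly convex open set is $P_1$-Anosov if and only if it is convex cocompact. Sufficiency therefore follows from Theorem B(b).

Conversely, suppose $\rho|_\Gamma$ is $P_1$-Anosov. Its infinite-order elements are proximal, so (Q2) holds by (V1). By Theorem B(a), $\rho(\Gamma)$ preserves a properly convex open set. It is therefore convex cocompact, and Theorem B(b) gives (Q3). ∎
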